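\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Phase modulation and quantization of directed transport in a non-Hermitian kicked rotor beyond the main quantum resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The current, mean energy and scrambling of a rotor kicked by a complex sinusoidal potential are known in closed form when the effective Planck constant is $\hbar=4\pi$. We remove this restriction for strong gain and prove long-time laws with error bounds. At every rational $\hbar/\pi$ except the antiresonance, the current is sinusoidal in the relative phase of the potential up to an exponentially small term, with an amplitude that depends on the parity of the resonance. We also obtain the diffusion coefficient and the saturation curve of the out-of-time-ordered correlator. At a detuning $\delta$ from any resonance $2\pi r/s$, and within a window of gain, the sinusoid is replaced by a staircase with step $2\pi\hbar/(s|\delta|)$. Almost every $\hbar$ has infinitely many such windows. All plateaus are quantized with exponential accuracy. The first nonzero plateaus are quantized exactly whenever $\hbar/\pi$ is irrational.
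\end{abstract}

\maketitle

\section{Introduction}

Gain and loss give a periodically driven system a way to select its own state of motion. In a kicked rotor, the imaginary part of the potential concentrates the wavepacket at one angle, where the real part exerts a definite force. The phase between the two parts therefore controls transport in momentum space. Complex lattices of this kind have been made for atoms~\cite{Keller}, and the non-Hermitian quantum kicked rotor (NQKR) is reviewed in Ref.~\cite{Review}.

The exact theory rests on the main resonance $\hbar=4\pi$, where free rotation is the identity. There Longhi derived the drift and diffusive broadening of the $\mathcal{PT}$-symmetric rotor~\cite{Longhi}. Zhao, Li and Liu then obtained the current, mean energy and out-of-time-ordered correlator (OTOC) for any relative phase~\cite{ZLL}. At higher resonances, Ref.~\cite{Longhi} found a current numerically and attributed it to the most amplified Bloch wave. Near these resonances, Zou and Wang described a current in a pseudoclassical approximation~\cite{ZouWang}. Off resonance, Zhao, Wang, Wang and Tong discovered numerically that the acceleration of the $\mathcal{PT}$-symmetric rotor locks to multiples of $2\pi$~\cite{ZWWT}. They explained this by iterating a Gaussian approximation at small $\hbar$, without estimating the accumulated error. To our knowledge, the locking has not been proved.

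Here we treat arbitrary phase, at and near resonances of every order, for sufficiently strong gain. At resonance we extend the long-time laws of Ref.~\cite{ZLL} and find a reduction factor $\cos(\pi/2s)$ when $\hbar=2\pi r/s$ with $rs$ odd. Off resonance we prove the locking of Ref.~\cite{ZWWT} in a window of gain. We show that it is the first of a family of staircases, whose steps are set by the continued fraction of $\hbar/2\pi$. On the first plateaus we prove that the asymptotic current has no correction at all for irrational $\hbar/\pi$.

Section~\ref{SecMain} states the results and derives the three observables from two estimates on the wavepacket. Section~\ref{SecSum} discusses their scope. The two estimates are proved in the appendices.

\section{NQKR model and main results}\label{SecMain}

One period of the NQKR is described by
\begin{equation}
U=e^{-ip^2/2\hbar}\,e^{-iV_K(\theta)/\hbar},\qquad V_K(\theta)=K\cos\theta+i\lambda\cos(\theta+\phi),
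\end{equation}
where $p=\hbar\hat n=-i\hbar\partial_\theta$ and $\hbar>0$ is the effective Planck constant. We take $\lambda>0$, since its sign can be absorbed in $\phi$. As in Ref.~\cite{ZLL}, the state is $\psi_t=U^t\psi_0$ with $\psi_0=1/\sqrt{2\pi}$, averages are taken in $\psi_t/\|\psi_t\|$, and the rescaled OTOC is
\begin{equation}
C(t)=1-|\langle e^{-i\varepsilon p}\rangle|^2 .
\end{equation}
In the variable $x=\theta+\phi$, the kick multiplies the state by $e^{\Phi(x)}$, where
\begin{equation}
\Phi(x)=\frac{\mu\cos x+iF\sin x}{\hbar},\qquad \mu=\lambda-iK\cos\phi,\qquad F=-K\sin\phi .
\end{equation}
Thus $F$ is the force at the point of maximal gain. For coprime integers $r\ge0$ and $s\ge1$ we write
\begin{equation}
\hbar=\frac{2\pi r}{s}+\delta,\qquad z=\frac{\lambda}{\hbar},\qquad
\sigma=\begin{cases}0,& rs\text{ even},\\ 1/2,& rs\text{ odd},\end{cases}\qquad b=\frac{\pi\sigma}{s}.
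\end{equation}

Fix any $B>0$ and $0<\eta<1/2$, and assume $|K|\le B\lambda$. Below, $M$ is a sufficiently large constant and $c$ denotes small positive constants. They depend only on $B$ and $\eta$, and so are uniform in $\hbar$, $r$ and $s$. The same holds for the constants in $O(\cdot)$, except in statements about $t\to\infty$, where they may depend on all fixed parameters.

\medskip
\noindent\textbf{Result I (resonances).} \textit{Let $\delta=0$, let $\hbar$ not be an odd multiple of $2\pi$, and let $z\ge Ms^2\ln(2s)$. Then, as $t\to\infty$,}
\begin{align}
\langle p\rangle&=vt+O(1),\label{R1p}\\
\langle p^2\rangle-\langle p\rangle^2&=\mathcal Dt+O(1),\label{R1E}\\
C(t)&=1-e^{-\varepsilon^2\mathcal Dt}+o(1),\label{R1C}
\end{align}
\textit{the last uniformly for bounded $\varepsilon^2t$. The coefficients are}
\begin{equation}\label{R1coef}
v=-K\sin\phi\,\cos b+O(\hbar e^{-z/s^2}),\qquad
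\mathcal D=\frac{\hbar(\lambda^2+K^2\cos^2\phi)}{2\lambda}\cos b+O(\hbar^2e^{-z/s^2}).
\end{equation}
The excluded case is the antiresonance, where $U^2=1$~\cite{Longhi}.

\medskip
\noindent\textbf{Result II (off resonance).} \textit{Let $\delta\ne0$ and define}
\begin{equation}
\Delta=\frac{2\pi\hbar}{s\delta},\qquad L=\frac{\lambda|\delta|}{\hbar},\qquad N=\frac{\Delta^2}{\lambda\hbar}.
\end{equation}
\textit{Suppose that, for an integer $m$,}
\begin{equation}\label{Window}
L\ge M,\qquad N\ge M,\qquad |F/\Delta-m|\le \tfrac12-\eta .
\end{equation}
\textit{For fixed $\hbar,r,s,K,\phi$, the following holds for every such $\lambda$ with $N\le L$, and for all but finitely many of the others. The deviation $R(t)=\langle(p-m\Delta t)^2\rangle^{1/2}$ satisfies}
\begin{equation}\label{R2a}
\limsup_{t\to\infty}R(t)/t\le|\Delta|e^{-cN}.
\end{equation}
\textit{If $m=\pm1$, then moreover}
\begin{equation}\label{R2b}
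R(t)=\begin{cases}o(t)&\text{for every irrational }\hbar/\pi,\\
O(t^{\beta})\ \text{for all }\beta>1/2&\text{for almost every }\hbar .\end{cases}
\end{equation}

\medskip
Result I follows from a description of the resonant wavepacket, proved in Appendix~\ref{AppA}. Around each of the finitely many points $X_j\in\pm b+2\pi\mathbb Z/s$ of the circle,
\begin{equation}\label{Packet}
\psi_t(X_j+x)=a_j(x)e^{t\Lambda(x)}+\text{remainder},\qquad |x|\le c/s .
\end{equation}
The functions $\Lambda$ and $a_j$ are analytic, and $a_j$ depends on $t$ only through its parity. The function $\re\Lambda$ has a unique maximum $x_0$, which is interior, and the $a_j(x_0)$ do not all vanish. The remainder and the state outside these intervals, together with their derivatives, are exponentially small in $t$ relative to $e^{t\re\Lambda(x_0)}$. The derivatives of $\Lambda$ at $x_0$ are
\begin{equation}\label{LamDer}
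\Lambda_0'=\frac{iF}{\hbar}\cos b+O(e^{-z/s^2}),\qquad \Lambda_0''=-\frac{\mu}{\hbar}\cos b+O(e^{-z/s^2}).
\end{equation}

Result II follows from a bound on an exponential moment, proved in Appendices~\ref{AppB} and~\ref{AppC}. In the three cases of Eqs.~\eqref{R2a} and~\eqref{R2b}, respectively,
\begin{equation}\label{Moment}
\ln\Big\langle\cosh\frac{p-m\Delta t}{3\Delta}\Big\rangle\le e^{-cN}t+O(1),\qquad o(t),\qquad O(t^\beta).
\end{equation}

\subsection{Directed current}

At resonance, $\Lambda_0'$ is purely imaginary because $x_0$ maximizes $\re\Lambda$. Define $v=-i\hbar\Lambda_0'$. Up to negligible terms, Eq.~\eqref{Packet} gives
\begin{equation}\label{pPsi}
(p-vt)\psi_t=-i\hbar\left\{t[\Lambda'(x)-\Lambda'_0]a_j+a_j'\right\}e^{t\Lambda}.
\end{equation}
We apply Laplace's method to the weight $e^{2t\re\Lambda}$. Relative to the norm, a smooth factor vanishing at $x_0$ contributes $O(1/t)$, and one vanishing to third order contributes $O(1/t^2)$. Hence $\langle p-vt\rangle=O(1)$. This is Eq.~\eqref{R1p}, and Eq.~\eqref{LamDer} gives the value of $v$.

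The factor $\cos b$ has a simple origin. For odd $rs$, free rotation shifts the angle by odd multiples of $\pi/s$, so the packet cannot stay at the gain maximum. It alternates between $x=\pm\pi/2s$ and feels the mean of the forces there. At $\hbar=2\pi/3$, for example, the leading current is $\sqrt3/2$ times its value at $4\pi$.

Off resonance, the convexity of $y\mapsto\cosh\sqrt y$ and Jensen's inequality give
\begin{equation}
R(t)\le3|\Delta|\ln\Big\langle2\cosh\frac{p-m\Delta t}{3\Delta}\Big\rangle .
\end{equation}
Thus Eq.~\eqref{Moment} implies Result II, with a smaller $c$. Since $|\langle p\rangle-m\Delta t|\le R(t)$, the current is the force $-K\sin\phi$ rounded to the nearest multiple of $\Delta$, up to the error~\eqref{R2a}. For $m=\pm1$ and irrational $\hbar/\pi$,
\begin{equation}\label{Exact}
\lim_{t\to\infty}\frac{\langle p\rangle}{t}=\pm\frac{2\pi\hbar}{s\hbar-2\pi r}.
\end{equation}
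This is an equality at finite $\hbar$ and $\lambda$, and its right side is independent of $K$, $\lambda$ and $\phi$.

\subsection{Energy diffusion}

We next integrate the squared modulus of Eq.~\eqref{pPsi}. The mean of $(x-x_0)^2$ is $1/(2t|\re\Lambda_0''|)+O(t^{-2})$, and the cross term contributes $O(1)$. Therefore
\begin{equation}
\langle(p-vt)^2\rangle=\mathcal Dt+O(1),\qquad \mathcal D=\frac{\hbar^2|\Lambda_0''|^2}{2|\re\Lambda_0''|}.
\end{equation}
With Eqs.~\eqref{R1p} and~\eqref{LamDer}, this proves Eq.~\eqref{R1E} and the value of $\mathcal D$. In particular, $\langle p^2\rangle=v^2t^2+O(t)$.

Off resonance, the triangle inequality gives $\big|\langle p^2\rangle^{1/2}-|m\Delta|t\big|\le R(t)$. The ballistic coefficient is therefore locked to $m^2\Delta^2$. Whenever Eq.~\eqref{Exact} holds, $\langle p^2\rangle/t^2\to\Delta^2$ exactly.

\subsection{Quantum scrambling}

The operator $e^{-i\varepsilon p}$ translates $x$ by $\varepsilon\hbar$. Put $y=\varepsilon\hbar\sqrt t$ and $x=x_0+u/\sqrt t$ in Eq.~\eqref{Packet}. By dominated convergence, uniformly for bounded $y$,
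\begin{equation}
|\langle e^{-i\varepsilon p}\rangle|=
\frac{\big|\int e^{\overline{\Lambda_0''}u^2/2+\Lambda_0''(u-y)^2/2}du\big|}{\int e^{u^2\re\Lambda_0''}du}+o(1)
=\exp\Big(-\frac{y^2|\Lambda_0''|^2}{4|\re\Lambda_0''|}\Big)+o(1).
\end{equation}
This is Eq.~\eqref{R1C}. It describes both the linear growth $C\approx\varepsilon^2\mathcal Dt$ and the saturation that follows.

For any state, $C$ is the mean of $1-\cos\varepsilon(p-p')$ over two independent momentum measurements $p,p'$. Hence $C(t)\le\varepsilon^2R(t)^2$. On the plateaus $m=\pm1$, for almost every $\hbar$, the ratio $C/\varepsilon^2$ therefore grows more slowly than any power of $t$ above the first, although the energy grows as $t^2$.

\subsection{Some remarks on the relation between phase manipulation and the arithmetic of $\hbar$}

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Regime & $\langle p\rangle/t$ & $\langle p^2\rangle-\langle p\rangle^2$\\\hline
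$\delta=0$, $rs$ even & $-K\sin\phi$ & $\hbar(\lambda^2+K^2\cos^2\phi)\,t/2\lambda$\\\hline
$\delta=0$, $rs$ odd, $s\ge3$ & $-K\sin\phi\cos(\pi/2s)$ & $\hbar(\lambda^2+K^2\cos^2\phi)\cos(\pi/2s)\,t/2\lambda$\\\hline
$\delta\ne0$, plateau $m$ & $m\Delta$ & at most $[\Delta^2e^{-2cN}+o(1)]\,t^2$\\\hline
$m=\pm1$, almost every $\hbar$ & exactly $\pm\Delta$ & $O(t^{2\beta})$ for all $\beta>1/2$\\\hline
\end{tabular}
\caption{Leading long-time laws under the hypotheses of Results I and II.}\label{Tab}
\end{table}

Table~\ref{Tab} collects the results. At $\hbar=4\pi$ one has $\Lambda=\Phi$ for every $\lambda>0$, and the first row reduces to the long-time laws of Ref.~\cite{ZLL}. At all the resonances of Result I, the $\mathcal{PT}$-symmetric phases $\phi=\pm\pi/2$ maximize the leading term of $|v|$ and minimize that of $\mathcal D$. Off resonance the current stays locked over whole intervals of $\phi$, so its quantization does not require $\mathcal{PT}$ symmetry.

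The choice $r=0$, $s=1$ gives $\Delta=2\pi$ for $M\le\lambda\le4\pi^2/(M\hbar)$. At $\phi=-\pi/2$ this is the staircase of Ref.~\cite{ZWWT}. In general $LN=4\pi^2/(s^2|\delta|)$, so a window of $\lambda$ opens whenever $s^2|\delta|\le4\pi^2/M^2$. The continued-fraction convergents $r_j/s_j$ of an irrational $\hbar/2\pi$ obey $\pi<s_js_{j+1}|\delta|<2\pi$, and $s_{j+1}/s_j$ is unbounded for almost every $\hbar$~\cite{Khinchin}. Almost every $\hbar$ therefore has infinitely many windows, at arbitrarily large gain, with steps
\begin{equation}
\hbar s_{j+1}<|\Delta|<2\hbar s_{j+1}.
\end{equation}

Result II also shows that the threshold in Result I is optimal up to the logarithm. Take $\hbar=2\pi/s'$ with $s'$ large and even, $K=\pi/2$, $\phi=-\pi/2$ and $z=s'^2/M$. Result II with $r=0$, $s=1$, $\eta=1/4$ and $N=M\le L$ bounds the current by $2\pi e^{-cM}$. Equation~\eqref{R1coef} would instead give $\pi/2+O(\hbar)$.

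\section{Conclusion and discussions}\label{SecSum}

For strong gain, the sinusoidal phase law extends from the main resonance to resonances of every order, with a parity-dependent amplitude. In the detuned windows~\eqref{Window} it gives way to a staircase. The first steps of this staircase are exact for irrational $\hbar/\pi$, because the quadratic phases of free rotation average out every correction to the velocity.

Result II is also insensitive to the initial momentum. For a particle on a line prepared in a plane wave of momentum $p_0$, free rotation acquires an extra translation by $p_0$. This replaces $\sigma$ by $\sigma-sp_0/2\pi$ in Eq.~\eqref{Gauss}, and Appendices~\ref{AppB} and~\ref{AppC} hold for any real $\sigma$. This may help in atom optics~\cite{Keller} or in the resonator proposed in Ref.~\cite{Longhi}, where the mirror spacing sets $\hbar$.

We have not computed numerical values of $M$ and $c$. Our results do not cover weak gain at general $\hbar$, the edges of the plateaus, or the gaps between windows. We also do not know whether the plateaus with $|m|\neq1$ are exact.

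\appendix

\section{The wavepacket at resonance}\label{AppA}

We use the standard Gauss-sum form of resonant rotation~\cite{IS,GR}. The sequence $e^{-i\pi rn^2/s-2\pi i\sigma n/s}$ has period $s$. Its autocorrelation at lag $j$ is proportional to $\sum_{n=0}^{s-1}e^{-2\pi irjn/s}$, which vanishes unless $s$ divides $j$. Its Fourier coefficients therefore have equal moduli, and
\begin{equation}\label{Gauss}
(e^{-i\pi r\hat n^2/s}\psi)(x)=\frac1{\sqrt s}\sum_{k=0}^{s-1}\gamma_k\,\psi\Big(x+\frac{2\pi(k+\sigma)}s\Big),\qquad|\gamma_k|=1 .
\end{equation}
We extend $\gamma_k$ periodically in $k$.

Let $\delta=0$. For $j$ modulo $s$, let $\Psi_t(x)$ have components $\psi_t(x+2\pi j/s)$, and let $W(x)=\operatorname{diag}e^{\Phi(x+2\pi j/s)}$. Equation~\eqref{Gauss} gives
\begin{equation}\label{Step}
\Psi_{t+1}(x\mp b)=\Gamma_\pm W(x\pm b)\Psi_t(x\pm b),
\end{equation}
where $(\Gamma_+)_{jl}=\gamma_{l-j}/\sqrt s$ and $(\Gamma_-)_{jl}=\gamma_{l-j-2\sigma}/\sqrt s$ are unitary. Two periods act on $\Psi_t(x\pm b)$ through
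\begin{equation}
\mathcal M_\pm(x)=\Gamma_\mp W(x\mp b)\,\Gamma_\pm W(x\pm b).
\end{equation}
The range $|x|\le\pi/s-b$ covers the whole circle, with the two signs identified if $b=0$. In this range the entry $j=0$ of $W(x\pm b)$ has the largest modulus. Since $\Phi(x+b)+\Phi(x-b)=2\Phi(x)\cos b$,
\begin{equation}\label{Mnorm}
\|\mathcal M_\pm(x)\|\le e^{2z\cos b\cos x}.
\end{equation}
Away from the antiresonance, $\cos b\ge\sqrt3/2$.

Put $\rho=e^{-z/s^2}\le(2s)^{-M}$. For $1\le j\le s-1$ we have
\begin{equation}
\Phi(x\pm b+2\pi j/s)-\Phi(x\pm b)=2\sin(\pi j/s)\,\Phi'(x\pm b+\pi j/s).
\end{equation}
Here $\sin(\pi j/s)\ge2/s$, and at $x=0$ we have $\re\Phi'=-z\sin(\pi j/s\pm b)\le-z/s$. Since $\Phi''=O(z)$, the real part of the difference is at most $-2z/s^2$ on a complex disc $|x|\le2c/s$. On this disc
\begin{equation}
\mathcal M_\pm(x)=(\Gamma_+)_{00}(\Gamma_-)_{00}\,e^{2\Phi(x)\cos b}\,[\Pi_\pm+O(s\rho^2)],\qquad
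\Pi_\pm=\frac{\Gamma_\mp|0\rangle\langle0|}{(\Gamma_\mp)_{00}} .
\end{equation}

The rank-one projector $\Pi_\pm$ has norm $\sqrt s$. Its resolvent is $O(\sqrt s)$ at distance at least $1/4$ from $\{0,1\}$. By analytic perturbation theory~\cite{Kato}, the bracket has a simple eigenvalue $1+O(s^3\rho^2)$ with projector $\Pi_\pm+O(s^2\rho^2)$, and the rest of its spectrum has modulus below $1/4$. This projector does not annihilate $\Psi_0\propto(1,\dots,1)$, because $\|\Pi_\pm\Psi_0\|=\|\Psi_0\|$.

The matrices $\mathcal M_\pm$ are products of the same two factors in opposite orders. They therefore share the dominant eigenvalue $e^{2\Lambda(x)}$, where
\begin{equation}
\Lambda(x)=\Phi(x)\cos b+\tfrac12\ln[(\Gamma_+)_{00}(\Gamma_-)_{00}]+O(s^3\rho^2).
\end{equation}
By Cauchy's estimate, the first two derivatives of the error are $O(s^5\rho^2)=O(\rho)$ for $|x|\le c/s$. Hence $\re\Lambda$ is strictly concave on this real interval, with its maximum at $x_0=O(\rho/z)$. Equation~\eqref{LamDer} follows.

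Finally, $|e^{2\Lambda(x_0)}|\ge e^{2z\cos b}/2s$. For $|x|\ge c/s$ the bound~\eqref{Mnorm} is less than half of this, because $z\ge Ms^2\ln(2s)$. This proves Eq.~\eqref{Packet} for even $t$. Differentiating the negligible terms costs at most a factor $O(t)$. Odd times follow by applying the invertible analytic matrices in Eq.~\eqref{Step}.

\section{A dual lattice off resonance}\label{AppB}

We separate the detuning from the resonant rotation as in Refs.~\cite{FGR,GR}, and then apply Poisson summation, as in the renormalization of Gauss sums~\cite{BG}. The result is an exact lattice model in which one hopping term dominates. Put $\nu=\Delta/\hbar$. We use repeatedly that $|\Delta|/\lambda=2\pi/(sL)$ is small, that $1/|\delta|=z/L$, and that $z=N(sL/2\pi)^2$ is large.

\subsection{Saddle points}

Define the entire functions
\begin{equation}
\chi(y)=\sqrt{z/\pi}\int_{-\pi}^{\pi}e^{-z(y-y')^2}dy',\qquad g=\chi e^{\Phi}.
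\end{equation}
Then $\sum_j\chi(y+2\pi j)=1$. For $y=y_1+iy_2$, Gaussian tail bounds give
\begin{equation}\label{Chi}
|\chi|\le e^{zy_2^2-z(|y_1|-\pi)_+^2},\qquad\text{and}\qquad|1-\chi|\le e^{zy_2^2-z(\pi-|y_1|)^2}\quad\text{if }|y_1|\le\pi .
\end{equation}

Write a real wave number as $n=F/\hbar-\tau\nu$. For $|\tau|\le2$, the implicit function theorem gives a solution $y_\tau=i\tau\Delta/\mu+O(\Delta^2/\lambda^2)$ of $\Phi'(y)=in$. Put $\Omega_\tau=\Phi(y_\tau)-iny_\tau$ and $\kappa=\lambda^2/|\mu|^2\ge1/(1+B^2)$. Taylor expansion yields
\begin{equation}\label{Saddle}
\re\Omega_\tau=z-\tfrac12\kappa\tau^2N+O(N/L),\qquad \nu\im y_\tau=\kappa\tau N+O(N/L).
\end{equation}
Since $\Phi''=-\Phi$, on the horizontal line $y=y_\tau+u$ we have exactly
\begin{equation}
g(y)e^{-iny}=e^{\Omega_\tau}\chi(y)\exp[\Phi(y_\tau)(\cos u-1)+in(\sin u-u)].
\end{equation}
Here $\re\Phi(y_\tau)\ge z/2$, both $\Phi(y_\tau)$ and $n$ are $O(z)$, and $y_\tau=O(1/L)$. For $|u|\le1$, Eq.~\eqref{Chi} gives $\chi=1+O(e^{-z})$. For $|u|\ge1$ we use its first bound together with $\frac12(1-\cos u)+(|u|-4)_+^2\ge2cu^2$. Consequently
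\begin{equation}\label{Laplace}
|g(y)e^{-iny}|\le2|e^{\Omega_\tau}|e^{-czu^2},\qquad
\int g(y)e^{-iny}dy=e^{\Omega_\tau}\sqrt{\frac{2\pi}{\Phi(y_\tau)}}\,[1+O(z^{-1/2})].
\end{equation}
The same line serves for more distant wave numbers $n'=F/\hbar-\tau'\nu$. If $1/2\le|\tau|\le2$ and $\tau'/\tau\ge1$, Eq.~\eqref{Saddle} shows that on this line
\begin{equation}\label{Far}
|e^{-i(n'-n)y}|\le e^{-\kappa N|\tau'-\tau|/4}.
\end{equation}

\subsection{Exact evolution}

Let $\xi$ be the saddle $y_\tau$ for $\tau=F/\Delta-m$. Let $\mathcal H$ be the Hilbert space of entire functions, of Bargmann type~\cite{Bargmann}, with orthonormal basis
\begin{equation}
e_j(x)=e^{i(x-\xi)^2/2\delta}\frac{(x-\xi)^j}{\sqrt{|\delta|^jj!}},\qquad j\ge0 .
\end{equation}
The free kernel $G_y(x)=e^{i(x-y)^2/2\delta}$ equals $\sum_j(-i\operatorname{sgn}\delta)^je_j(y)e_j(x)$. Define $T_yf=f(y)G_y$, and let $\Pi=T_\xi$ be the orthogonal projector on $e_0$. With $d=|y-\xi|/\sqrt{|\delta|}$ we have $\sum_j|e_j(y)|^2\le e^{2d^2}$, and
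\begin{equation}\label{Tbound}
\|G_y\|\le e^{d^2},\qquad\|T_y\|\le e^{2d^2},\qquad\|T_y-\Pi\|=O(d\,e^{2d^2}).
\end{equation}
Since $1/|\delta|=z/L$, the Gaussian decay of $g$ dominates these factors. All integrals below thus converge in norm, and their contours may be moved to any horizontal line.

The function $e^\Phi\psi_t$ is the $2\pi$-periodization of $g\psi_t$. Periodization commutes with $e^{-i\delta\hat n^2/2}$, whose kernel on the line is $(2\pi i\delta)^{-1/2}G_y(x)$. Applying Eq.~\eqref{Gauss} and expanding $[x-y+2\pi(k+\sigma)/s]^2$, we find
\begin{align}
\psi_{t+1}(x)&=\sum_{k\in\mathbb Z}e^{i(k+\sigma)\nu x}f_{t+1,k}(x),\label{Synth}\\
f_{t+1,k}&=\frac{D_k}{\sqrt{2\pi is\delta}}\int g(y)\psi_t(y)e^{-i(k+\sigma)\nu y}G_y\,dy,\label{Anal}
\end{align}
where
\begin{equation}\label{Dk}
D_k=\gamma_ke^{2\pi i\vartheta(k+\sigma)^2},\qquad\vartheta=\frac{\pi}{s^2\delta}.
\end{equation}
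Each $\psi_t$ is entire and periodic, so shifting the contour shows that $\|f_{t+1,k}\|$ decays faster than any exponential in $k$. Equation~\eqref{Synth} therefore holds for complex $x$ as well. Inserting it in Eq.~\eqref{Anal} gives, for $t\ge1$,
\begin{equation}\label{Dual}
f_{t+1}=\sum_lA_lDS^lf_t,\qquad A_l=\frac1{\sqrt{2\pi is\delta}}\int g(y)e^{-il\nu y}T_y\,dy,
\end{equation}
with $(Df)_k=D_kf_k$ and $(Sf)_k=f_{k-1}$.

\subsection{The dominant hopping}

Evaluate $A_m$ on the line through $\xi$. Equations~\eqref{Laplace} and~\eqref{Tbound} show that $A_m$ is a nonzero scalar times $\Pi+O(L^{-1/2})$. It therefore has a simple eigenvalue $\zeta$ with spectral projector $P$, where
\begin{equation}
P=\Pi+O(L^{-1/2}),\qquad\|A_m(1-P)/\zeta\|=O(L^{-1/2}).
\end{equation}
For $l=m\pm1$, the value $\tau=F/\Delta-l$ satisfies $1/2\le|\tau|\le3/2$. By Eq.~\eqref{Window}, $\tau^2$ exceeds its value at $l=m$ by at least $2\eta$. Also $|y_\tau-\xi|^2/|\delta|=O(N/L)$. Integrating through $y_\tau$ gives $\|A_{m\pm1}/\zeta\|=O(e^{-\kappa\eta N+O(N/L)})$. Equation~\eqref{Far} covers all other $l$, and we obtain
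\begin{equation}\label{Small}
\varrho:=\sum_{l\ne m}e^{2|l-m|}\|A_l/\zeta\|\le e^{-cN}.
\end{equation}

We now introduce exponential weights in the manner of Combes and Thomas~\cite{CT}:
\begin{equation}
\mathcal U_\alpha=\sum_le^{\alpha(l-m)}(A_l/\zeta)DS^l,\qquad|\alpha|\le1/6 .
\end{equation}
All operator estimates below hold on both $\ell^1(\mathbb Z;\mathcal H)$ and $\ell^\infty(\mathbb Z;\mathcal H)$. The term $l=m$ is an invertible isometry on the range of $P$, and is $O(L^{-1/2})$ on the range of $1-P$. The other terms sum to at most $\varrho$ in norm. By the Neumann series, the spectrum of $\mathcal U_\alpha$ splits into an inner part of modulus below $1/2$ and an outer part within $O(\varrho)$ of the unit circle. The outer spectral projector of $\mathcal U_0$ is $\mathcal P=P+O(\varrho)$. Let $\mathcal U_{\rm out}$ be the restriction of $\mathcal U_0$ to its range.

\subsection{Overlap of the initial state}

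We need $\mathcal Pf_1\neq0$. First let $N\le L$, and put $\tau_k=F/\Delta-k-\sigma$. If $|\tau_k|\le2$, then $|y_{\tau_k}-\xi|^2/|\delta|=O(1)$. Equations~\eqref{Laplace} and~\eqref{Anal} then give
\begin{equation}
f_{1,k}=\zeta_k\,[G_{y_{\tau_k}}+O(L^{-1/2})],\qquad\|G_{y_{\tau_k}}\|=O(1),\qquad\|\Pi G_{y_{\tau_k}}\|=|e_0(y_{\tau_k})|\ge c,
\end{equation}
with nonzero scalars $\zeta_k$. By Eq.~\eqref{Far}, every other component is $O(\max|\zeta_k|)$. Hence $\|\Pi f_1\|_\infty\ge c\|f_1\|_\infty>0$. Since $\mathcal P-\Pi$ is small, $\mathcal Pf_1\ne0$.

Now vary $\lambda$ alone. The hypotheses define a compact interval of $\lambda$, and at its upper end $N=M\le L$. In the basis $e_j$, both $A_l$ and $f_{1,k}$ are analytic in $\lambda$. A fixed shift of contour gives exponential decay in $l$ and $k$, locally uniformly for complex $\lambda$ near the interval. The spectral gap persists, so $\mathcal Pf_1$ is analytic near the interval. It is nonzero at the upper end and therefore has finitely many zeros in the interval. These are the values excluded in Result II.

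\subsection{The moment bound}

Equation~\eqref{Anal} gives $\|f_{t+1}\|_\infty\le{\rm const}\,\|\psi_t\|$. Since $\mathcal Pf_{t+1}=\zeta^t\mathcal U_{\rm out}^t\mathcal Pf_1$ and $\mathcal Pf_1\ne0$,
\begin{equation}
\|\psi_t\|\ge{\rm const}\,|\zeta|^t/\|\mathcal U_{\rm out}^{-t}\|,
\end{equation}
with a positive constant independent of $t$. On the other hand, $(e^{\alpha p/\Delta}\psi_t)(x)=\psi_t(x-i\alpha/\nu)$. Evaluating Eq.~\eqref{Synth} at these points for $|x|\le\pi$ gives
\begin{equation}
\|e^{\alpha(p/\Delta-mt)}\psi_t\|\le{\rm const}\sum_ke^{\alpha(k-mt)}\|f_{t,k}\|\le{\rm const}\,|\zeta|^t\|\mathcal U_\alpha^{t-1}\|.
\end{equation}
Dividing the two estimates, we obtain
\begin{equation}\label{Master}
\ln\Big\langle\cosh\frac{p-m\Delta t}{3\Delta}\Big\rangle\le2\max_{\alpha=\pm1/6}\ln\|\mathcal U_\alpha^{t-1}\|+2\ln\|\mathcal U_{\rm out}^{-t}\|+O(1).
\end{equation}
The spectral radii of $\mathcal U_\alpha$ and $\mathcal U_{\rm out}^{-1}$ are at most $1+O(\varrho)$. The spectral radius formula and Eq.~\eqref{Small} now prove the first case of Eq.~\eqref{Moment}.

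\section{Exactness of the first plateaus}\label{AppC}

We show that the outer spectra of all $\mathcal U_\alpha$ lie on one circle. We take $m=1$; the case $m=-1$ follows by reflecting $k$.

\subsection{Reduction to a weighted shift}

Treat $D$ and $S$ as generators of a free group. For a word $\mathsf w$, let $|\mathsf w|$ be its length, and let $l(\mathsf w)$ and $q(\mathsf w)$ be its total degrees in $S$ and $D$. Series $\sum c_{\mathsf w}\mathsf w$, with coefficients that are operators on $\mathcal H$, form a Banach algebra under the norm
\begin{equation}\label{Norm}
\sum_{\mathsf w}\|c_{\mathsf w}\|\,e^{|l(\mathsf w)|+|\mathsf w|/3}.
\end{equation}
For $|\alpha|\le1/6$ and $|\ln|\omega||\le1/6$, the substitution
\begin{equation}\label{Rep}
S\to e^{\alpha}S,\qquad D\to\omega e^{-\alpha}D
\end{equation}
is a contractive representation on the lattice. It sends $\mathcal U=\sum_l(A_l/\zeta)DS^l$ to $\omega\,\mathcal U_\alpha$.

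The block $(1-P)\mathcal U(1-P)$ has norm $O(L^{-1/2}+\varrho)$, so we can eliminate it from $1-\mathcal U$. As $P$ has rank one, the Schur complement is a scalar series
\begin{equation}
1-V-E,\qquad V=DS,\qquad\|E\|=O(\varrho).
\end{equation}

We simplify this series by the argument of the Weierstrass preparation theorem. Write a word of degree $l$ as $\mathsf w=\mathsf aV^l$ with $l(\mathsf a)=0$. The geometric sum gives
\begin{equation}
\mathsf w=\mathsf a+Q(\mathsf w)(1-V),\qquad
Q(\mathsf w)=\begin{cases}-\sum_{j=0}^{l-1}\mathsf aV^j,&l\ge0,\\ \sum_{j=l}^{-1}\mathsf aV^j,&l<0.\end{cases}
\end{equation}
For $j$ between $0$ and $l$, the weight of $\mathsf aV^j=\mathsf wV^{j-l}$ in Eq.~\eqref{Norm} is at most $e^{-|l-j|/3}$ times that of $\mathsf w$. Hence $Q$ and $Q_0:\mathsf w\mapsto\mathsf a$ extend to bounded linear maps. By contraction, $X=Q((1+X)E)$ has a solution $X=O(\varrho)$. With $h=-Q_0((1+X)E)=O(\varrho)$ we obtain
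\begin{equation}\label{Factor}
(1+X)(1-V-E)=1+h-V=(1+h)(1-Y),\qquad Y=(1+h)^{-1}V .
\end{equation}
The series $h$ contains only words with $l=0$. Under Eq.~\eqref{Rep} it becomes a diagonal operator $h_k$, and $Y$ becomes a shift with weights $\omega D_k/(1+h_k)$. Thus $1-\omega\,\mathcal U_\alpha$ is invertible whenever $1-Y$ is, and its inverse is $O(1+\|(1-Y)^{-1}\|)$.

\subsection{Averaging the weights}

The series $\ln(1+h)$ converges in the norm~\eqref{Norm}. At site $k$, each of its words has the value
\begin{equation}
(\omega e^{-\alpha})^{q}\prod_iD_{k+j_i}^{\pm1},
\end{equation}
with at most $|\mathsf w|$ factors and $|j_i|\le|\mathsf w|$. We sum the product over $J$ consecutive sites. We treat each residue class modulo $s$ separately, so that the factors $\gamma_k$ in Eq.~\eqref{Dk} are constant. Let $\hbar/\pi$ be irrational; then so is $\vartheta$. Write $\|\cdot\|_{\mathbb Z}$ for the distance to the nearest integer.

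If $q\ne0$, the phase is quadratic. Weyl differencing~\cite{Montgomery} bounds the squared modulus of each sum by
\begin{equation}\label{Weyl}
J+2\sum_{j=1}^{J}\min\big(J,\ \|2qs^2\vartheta j\|_{\mathbb Z}^{-1}\big).
\end{equation}
This is $o(J^2)$ by equidistribution, and it does not depend on the starting site.

If $q=0$, the word is independent of $\omega$ and $\alpha$, and its phase is linear. Put $q'=\sum_i\pm j_i$, so that $|q'|\le|\mathsf w|^2$. If $q'\ne0$, each sum is at most $\|2sq'\vartheta\|_{\mathbb Z}^{-1}$ in modulus. If $q'=0$, the word is $s$-periodic in $k$.

Only the last class has a nonzero mean. By absolute convergence there is a number $\Theta=O(\varrho)$, \emph{independent of $\omega$ and $\alpha$}, such that
\begin{equation}\label{Birkhoff}
\sum_{k=k_0+1}^{k_0+J}\ln|1+h_k|=\Theta J+o(J),
\end{equation}
uniformly in $k_0$, $\omega$ and $\alpha$. With $y=\ln|\omega|-\Theta$, this gives $\|Y^{\pm J}\|=e^{\pm Jy+o(J)}$. For $y\ne0$, a geometric series in $Y$ or in $Y^{-1}$ inverts $1-Y$.

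The outer spectrum of every $\mathcal U_\alpha$ therefore lies on the circle of radius $e^{-\Theta}$. The terms linear in $t$ on the right of Eq.~\eqref{Master} cancel, which proves the second case of Eq.~\eqref{Moment}.

\subsection{Rate of convergence}

For almost every $\hbar$, all $r,s$ and every $a>0$, we have $\|j\vartheta\|_{\mathbb Z}\ge{\rm const}\,j^{-1-a}$ for $j\geq1$~\cite{Khinchin}. The points $j\vartheta$ with $0\le j\le J$ are then separated modulo one by ${\rm const}\,J^{-1-a}$, so
\begin{equation}
\sum_{j=1}^J\|j\vartheta\|_{\mathbb Z}^{-1}\le{\rm const}\,J^{1+2a}.
\end{equation}
Fix $1/2<\beta<1$ and take $a=\beta-1/2$. The bound~\eqref{Weyl} is at most ${\rm const}\,(|q|J)^{2\beta}$, and the linear sums are at most ${\rm const}\,|\mathsf w|^4$.

Restrict to $|\ln|\omega||\le1/12$. Then $|\omega e^{-\alpha}|^{q}\le e^{|\mathsf w|/4}$, so the weight $e^{|\mathsf w|/3}$ absorbs these powers of $|\mathsf w|$. The error in Eq.~\eqref{Birkhoff} improves to $O(J^\beta)$. On the circles $|y|=t^{\beta-1}$ it follows that
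\begin{equation}
\|(1-Y)^{-1}\|\le\sum_{J\ge0}e^{-J|y|+O(J^\beta)}\le e^{O(t^\beta)}.
\end{equation}
Cauchy's formula on these circles gives $\|\mathcal U_\alpha^{t}\|\le e^{-\Theta t+O(t^\beta)}$ and $\|\mathcal U_{\rm out}^{-t}\|\le e^{\Theta t+O(t^\beta)}$. Substitution in Eq.~\eqref{Master} proves the last case of Eq.~\eqref{Moment}.

\end{document}
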